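\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\title{A short proof that finding paths in sparse random graphs\\ requires many queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Let $G\sim\mathcal G(n,p)$, where $p=\frac{1+\eps}{n}$ and $\eps>0$ is small. Ferber, Krivelevich, Sudakov and Vieira proved that an adaptive algorithm needs $\Omega\big(\frac{\ell}{p\eps\log(1/\eps)}\big)$ adjacency queries to reveal, with constant probability, a path of length $\ell=\Omega\big(\frac{\log(1/\eps)}{\eps}\big)$ in $G$. Ir\v si\v c, Portier and Versteegen later removed both logarithms. Both proofs rest on the structure of the giant component and on height estimates for random trees.

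We give a short, self-contained proof of the sharp bound, using only linearity of expectation and Jensen's inequality. The main observation is that the pairs which an algorithm does not query still form a random graph. If there are few queries, this graph accounts for almost all of the edges of $G$ that lie in the middle of long paths, and few such edges are left for the algorithm.
\end{abstract}

\section{Introduction}

Suppose that a random graph $G\sim\mathcal G(n,p)$ is hidden from us, and that we may ask, one pair of vertices at a time, whether that pair is an edge. How many questions does it take until the edges we have seen contain a prescribed structure?

This problem was posed by Ferber, Krivelevich, Sudakov and Vieira \cite{FKSV1,FKSV2}. Each answer is positive with probability $p$, so a structure with $\ell$ edges costs $\Omega(\ell/p)$ queries. This trivial bound has the right order for Hamilton cycles \cite{FKSV1} and for a giant component \cite{KS}.

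Paths in the supercritical regime $p=\frac{1+\eps}{n}$ behave differently. By a theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, $G$ typically contains a path of linear length, but even much shorter paths are expensive to find. The main theorem of \cite{FKSV2} provides an absolute constant $C$ with the following property. For every $q\in(0,1)$ there are $\eps_0,n_0>0$ such that, for $0<\eps<\eps_0$ and $n\ge n_0$, revealing a path of length $\ell\ge\frac{3C}{\eps}\ln\frac1\eps$ with probability at least $q$ takes more than
\[
\frac{q\ell}{8640\,Cp\eps\ln(1/\eps)}
\]
queries. Ir\v si\v c, Portier and Versteegen \cite{IPV} confirmed a conjecture from \cite{FKSV2} by improving the bound to $\Omega\big(\frac{\delta q\ell}{p\eps}\big)$ for $\ell\ge\delta/\eps$, where $\delta\in(0,1]$.

The two proofs follow the same plan. First they bound the number of vertices of $G$ that can be covered by disjoint long paths. Here the small components, the $2$-core of the giant component and the trees attached to it are treated separately, using the model of the giant component due to Ding, Lubetzky and Peres \cite{DLP} and the tail bounds of Addario-Berry, Devroye and Janson \cite{ADJ} for the height of a random tree. Then they run a hypothetical fast algorithm many times on a slightly larger vertex set and assemble a packing of paths that violates this bound.

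The purpose of this note is to give a short elementary proof of both results, in the following form.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $\ell\ge1$ be integers, let $0<\eps\le1$ and let $p=\frac{1+\eps}{n}$. If an adaptive algorithm reveals a path of length $\ell$ in $G\sim\mathcal G(n,p)$ with probability at least $q$, then the expected number of pairs it queries is at least
\[
\frac{q\ell}{200\,p}\cdot\min\left\{\ell,\frac1\eps\right\}.
\]
\end{theorem}

The theorem of \cite{FKSV2} follows with $C=1$, $\eps_0=1/e$ and $n_0=3$. That of \cite{IPV} follows because the minimum is at least $\delta/\eps$ when $\ell\ge\delta/\eps$. For small fixed $\eps$, constant $q$ and $1/\eps\le\ell\le\eps^2n/5$, the bound is matched up to a constant factor by the depth first search of Krivelevich and Sudakov \cite{KS}; see the discussion in \cite{FKSV2}.

For an integer $m\ge0$, call an edge of a graph $F$ \emph{$m$-central} if it is the middle edge of a path of length $2m+1$ in $F$, and let $c_m(F)$ be the number of such edges. We deduce Theorem~\ref{thm:main} from the next inequality. It says that an algorithm's share of the central edges is at most $2m+1$ times its share of the pairs.

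\begin{theorem}\label{thm:share}
Let $n\ge2$, $m\ge0$ and $p\in[0,1]$. Run any adaptive algorithm on $G\sim\mathcal G(n,p)$, let $Q$ be the set of pairs it queries and let $K$ be the graph of edges it finds. Then
\[
\EE[c_m(K)]\le(2m+1)\cdot\frac{\EE[|Q|]}{\binom n2}\cdot\EE[c_m(G)].
\]
\end{theorem}

Theorem~\ref{thm:share} replaces the repeated runs by a single one. The only information about $\mathcal G(n,p)$ that it calls for is one expectation, which we estimate by a short recursion. No concentration inequality and no knowledge of the components of $G$ is needed.

Several ideas come from earlier work. Comparing what an algorithm finds with the total supply of long paths in $G$, and relabelling the vertices at random so that a path avoids a sparse set of pairs, are both from \cite{FKSV2}. Central edges are from \cite{IPV}, where they are called $(m+1)$-centred and are counted in labelled trees. Query lower bounds through expected subgraph counts appear in \cite{CFGH,ABHM}. Our recursion is the one behind Kolmogorov's classical estimate for the survival probability of a branching process (see \cite{AN}). The new step is to obtain an upper bound on the queried part of $G$ from a lower bound on the unqueried part.

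Section~\ref{sec:aux} contains the estimate of $\EE[c_m(G)]$. Theorem~\ref{thm:main} is derived from Theorem~\ref{thm:share} in Section~\ref{sec:main}, and Theorem~\ref{thm:share} is proved in Section~\ref{sec:share}. Two further consequences of the argument are recorded in Section~\ref{sec:remarks}.

\vspace{3mm}
\textbf{Notation.}
In $G\sim\mathcal G(n,p)$ the vertex set is $[n]=\{1,\ldots,n\}$, and the pairs are edges independently with probability $p$. The length of a path is its number of edges, so a single vertex is a path of length $0$. We write $G-u$ for $G$ with the vertex $u$ deleted. For a set $S$ of pairs, $G\setminus S$ is $G$ with the edges in $S$ deleted.

An \emph{adaptive algorithm} chooses its next query, or decides to stop, on the basis of the earlier answers and of its own random bits, which are independent of $G$. We may assume that it never repeats a query. Throughout, $Q$ is the set of queried pairs and $K$ is the graph on $[n]$ with edge set $E(G)\cap Q$. The algorithm \emph{reveals} a path if that path lies in $K$.

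\section{An auxiliary lemma}\label{sec:aux}

A Poisson branching process of mean $1+\eps$ survives for $m$ generations with probability $O(\eps+1/m)$. A central edge needs a long path at each of its two ends, which explains the square below. The square could also be obtained from the van den Berg--Kesten inequality \cite{BK}, but the recursion gives it directly.

\begin{lemma}\label{lem:central}
Let $n\ge3$, $0<\eps\le1$, $p=\frac{1+\eps}{n}$ and $G\sim\mathcal G(n,p)$. For every integer $m\ge0$,
\[
\EE[c_m(G)]\le\binom n2\cdot4p\left(\eps+\frac1{m+2}\right)^2.
\]
\end{lemma}

\begin{proof}
Fix distinct vertices $u,v$. Let $s(a,b)$ be the probability that $G$ contains two vertex disjoint paths, of lengths $a$ and $b$, starting at $u$ and $v$ respectively. This number does not depend on the choice of $u,v$, so $s(a,b)=s(b,a)$. Also $s(0,0)=1$. Two such paths never use the pair $uv$, so $uv$ is an $m$-central edge with probability $p\cdot s(m,m)$. Put $r_a=2\big(\eps+\frac1{a+2}\big)$. It is enough to prove that
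\begin{equation}\label{eq:arm}
s(a,b)\le r_a\cdot s(0,b)\qquad\text{for all }a,b\ge0,
\end{equation}
since then $s(m,m)\le r_ms(0,m)=r_ms(m,0)\le r_m^2$.

Fix $b$, and let $B$ be the event that $G-u$ contains a path of length $b$ starting at $v$. As $\Pr[B]=s(0,b)\ge s(a,b)$, we may assume that $\Pr[B]>0$. Set $x_a=s(a,b)/s(0,b)$.

Given $a\ge0$, let $W$ be the set of vertices $w\notin\{u,v\}$ such that $G-u$ contains vertex disjoint paths of lengths $a$ and $b$ starting at $w$ and $v$ respectively. We have $\EE[|W|]\le(n-2)s(a,b)$, and $W$ is empty unless $B$ holds. Hence $\EE[|W|\mid B]\le(n-2)x_a$. The event defining $s(a+1,b)$ occurs exactly when $u$ has a neighbour in $W$. Both $W$ and $B$ are determined by $G-u$, which is independent of the edges at $u$. Therefore, by Jensen's inequality,
\begin{equation}\label{eq:rec}
x_{a+1}=1-\EE\left[(1-p)^{|W|}\,\middle|\,B\right]\le1-(1-p)^{(n-2)x_a}\le1-e^{-(1+\eps)x_a}.
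\end{equation}
The last step uses $1-p\ge e^{-p/(1-p)}$ and $\frac{n-2}{1-p}\le n$, which holds because $p\le\frac2n<1$.

To solve the recursion, put $z_a=\frac{1+\eps}{2}x_a$. For $z\ge0$ we have $1-e^{-2z}\le\frac{2z}{1+z}$, this being a rearrangement of $\tanh z\le z$. So \eqref{eq:rec} gives $z_{a+1}\le f(z_a)$, where
\[
f(z)=\frac{(1+\eps)z}{1+z}=\eps+\frac{z-\eps}{1+z}.
\]
The function $f$ is increasing on $[0,\infty)$, and for $k>0$,
\[
f\left(\eps+\frac1k\right)=\eps+\frac1{k+\eps k+1}\le\eps+\frac1{k+1}.
\]
Since $z_0=\frac{1+\eps}2\le\eps+\frac12$, induction yields $z_a\le\eps+\frac1{a+2}$. Thus $x_a\le2z_a\le r_a$, which is \eqref{eq:arm}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=\min\{\ell,1/\eps\}\ge1$ and $m=\lfloor L/4\rfloor$. Then
\[
\ell-2m\ge\frac\ell2,\qquad 2m+1\le\max\{1,4m\}\le L,\qquad \eps+\frac1{m+2}\le\frac5L.
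\]
With probability at least $q$ the graph $K$ contains a path of length $\ell$. Every edge of this path other than the first $m$ and the last $m$ is $m$-central in $K$. Hence, by Theorem~\ref{thm:share} and Lemma~\ref{lem:central},
\[
\frac{q\ell}2\le\EE[c_m(K)]\le(2m+1)\cdot\EE[|Q|]\cdot4p\left(\eps+\frac1{m+2}\right)^2\le\frac{100p}{L}\cdot\EE[|Q|].
\]
That is, $\EE[|Q|]\ge\frac{q\ell L}{200p}$.
\end{proof}

\section{Proof of Theorem \ref{thm:share}}\label{sec:share}

\begin{proof}[Proof of Theorem \ref{thm:share}]
Write $\mu=\EE[c_m(G)]$ and $\alpha=(2m+1)/\binom n2$. We first consider the effect of deleting a set of pairs that is chosen in advance.

\begin{claim}
For every fixed set $S$ of pairs, $\EE[c_m(G\setminus S)]\ge(1-\alpha|S|)\mu$.
\end{claim}

Let $\pi$ be a uniformly random permutation of $[n]$, independent of $G$. The distribution of $G$ is invariant under relabelling, so $\EE[c_m(G\setminus S)]=\EE[c_m(G\setminus\pi(S))]$. Now condition on $G$, and for each $m$-central edge choose one path of length $2m+1$ having it in the middle. Any given pair lies in $\pi(S)$ with probability $|S|/\binom n2$. So each chosen path avoids $\pi(S)$ with probability at least $1-\alpha|S|$, and in that case its middle edge is still $m$-central in $G\setminus\pi(S)$. Summing over the $m$-central edges and averaging over $G$ proves the claim.

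The inequality in the theorem is preserved by averaging over the algorithm's random bits, so we may assume that the algorithm is deterministic. Consider one possible run, that is, a complete sequence of queries and answers, and let $S$ be its set of queries. This run occurs if and only if $G$ agrees with its answers on $S$, and that event is independent of $G\setminus S$. Conditioned on the run, the expectation of $c_m(G\setminus Q)$ is therefore at least $(1-\alpha|S|)\mu$, by the claim. Averaging over all runs gives
\[
\EE[c_m(G\setminus Q)]\ge\big(1-\alpha\,\EE[|Q|]\big)\mu.
\]
Finally, $K$ and $G\setminus Q$ are edge disjoint subgraphs of $G$, and an edge that is $m$-central in either of them is $m$-central in $G$. Thus $c_m(K)+c_m(G\setminus Q)\le c_m(G)$, and so
\[
\EE[c_m(K)]\le\mu-\EE[c_m(G\setminus Q)]\le\alpha\,\EE[|Q|]\,\mu.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

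We did not need the path packing theorem \cite[Theorem 2]{FKSV2}, but it too follows quickly from Lemma~\ref{lem:central}, with its constant $13$ and, as in \cite{IPV}, without the logarithm. Fix $0<\eps<\frac1{12}$, let $r=\lceil9/\eps\rceil$, and let $Y$ be the largest number of vertices of $G\sim\mathcal G\big(n,\frac{1+\eps}n\big)$ that can be covered by vertex disjoint paths of length at least $r$. Take $m=\lfloor1/\eps\rfloor$. A path with $t>r$ vertices has $t-1-2m\ge\frac23t$ edges that are $m$-central in it, so
\[
\EE[Y]\le\tfrac32\,\EE[c_m(G)]\le12(1+\eps)\eps^2n.
\]
Deleting a vertex lowers $Y$ by at most $2r+1$, since we lose that vertex and at most two pieces of length less than $r$. Hence changing the edges at one vertex changes $Y$ by at most $2r+1$. Azuma's inequality for the vertex exposure martingale \cite[Chapter 7]{AS} then gives
\[
\Pr\big[Y\ge\EE[Y]+y\big]\le\exp\left(-\frac{y^2}{2n(2r+1)^2}\right)\qquad\text{for all }y>0.
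\]
As $12(1+\eps)<13$, we get $Y<13\eps^2n$ with probability tending to $1$ as $n\to\infty$.

The proof of Theorem~\ref{thm:share} is not specific to paths. Let $H$ be a graph with $h\ge1$ edges, and let $\nu_H(F)$ be the maximum number of edge disjoint copies of $H$ in $F$. Then $\nu_H(K)+\nu_H(G\setminus Q)\le\nu_H(G)$. The claim also holds for $\nu_H$, with $h$ in place of $2m+1$, if the copies in a maximum packing are used instead of the chosen paths. Consequently every adaptive algorithm satisfies
\[
\EE[\nu_H(K)]\le h\cdot\frac{\EE[|Q|]}{\binom n2}\cdot\EE[\nu_H(G)].
\]
Any upper bound on the expected packing number of $H$ in $\mathcal G(n,p)$ thus yields a query lower bound. It would be interesting to know for which other graphs $H$, and in particular for which trees, the resulting bound has the right order.

\end{document}
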